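\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ubd}{{\sf unbounded}}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\renewcommand\restriction{\mathbin\upharpoonright}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\ns{\textup{NS}}
\newcommand\sa{\textup{SA}}
\newcommand\bd{\textup{bd}}

\subjclass[2010]{Primary 03E02; Secondary 03E55}
\title{Unbounded colourings from splitting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short elementary proof of the theorem of Inamdar and Rinot that relates unbounded
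colourings to successors of singular cardinals and to greatly Mahlo, weakly compact and
ineffable cardinals. The main step is a pigeonhole argument: if $\kappa$ many sets suffice to
split every positive set of a $\kappa$-complete ideal in two, then $\kappa$ many countable
partitions suffice to split every positive set into infinitely many positive pieces.
No cardinal arithmetic hypothesis is involved.
\end{abstract}
\maketitle

\section{Introduction}
The letter $\kappa$ always stands for an infinite cardinal. The remaining notation is
collected in Subsection~\ref{notation}.

Motivated by Sierpi\'nski's onto mapping principle and by Ulam matrices, Inamdar and Rinot
isolated the following relative of the partition relation
$\kappa\nrightarrow[\kappa]^2_\theta$.

\begin{defn}[\cite{IR1}]
Let $J$ be an ideal over $\kappa$ and let $\theta\le\kappa$ be an infinite cardinal.
The principle $\ubd(J,\theta)$ holds iff some $c:[\kappa]^2\rightarrow\theta$ satisfies:
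\begin{itemize}
\item $c$ is \emph{upper-regressive}, that is, $c(\eta,\beta)<\beta$ whenever
$\eta<\beta<\kappa$;
\item each $B\in J^+$ admits an $\eta<\kappa$ for which
$\{c(\eta,\beta)\mid \beta\in B,\ \beta>\eta\}$ has order-type $\theta$.
\end{itemize}
\end{defn}

Our aim is to give a simpler proof of their main theorem.

\begin{thma}[Inamdar--Rinot, {\cite[Theorem~A]{IR1}}]\leavevmode
\begin{enumerate}[(1)]
\item If $\lambda$ is singular, then $\ubd(J^{\bd}[\lambda^+],\lambda)$ holds.
\item A regular uncountable $\kappa$ at which $\ubd(J^{\bd}[\kappa],\kappa)$ fails is
greatly Mahlo.
\item $\kappa$ is weakly compact iff $\ubd(J^{\bd}[\kappa],\omega)$ fails.
\item For $\kappa$ regular and uncountable, a set $S\s\kappa$ is ineffable iff
$\ubd(\ns_\kappa\restriction S,\omega)$ fails.
\end{enumerate}
\end{thma}

The difficulty in Clauses (3) and (4) is that the failure of the large cardinal property
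provides only two colours, whereas infinitely many are required. For regular $\kappa$, the
argument of \cite[\S\S10--11]{IR1} divides according to cardinal arithmetic. When
$\kappa^{\aleph_0}=\kappa$, it builds a branch through a tree of positive sets and locates that
branch in an enumeration of ${}^\omega\kappa$. When $\kappa^{\aleph_0}>\kappa$, it passes
through a tree with many branches and the principle $\mathrm U(\kappa,2,\omega,2)$. The sequel
\cite[\S5]{IR2} obtains a stronger colouring for regular $\kappa\ge\mathfrak d$ that are not
weakly compact. We replace the division into cases by one general statement, which we have not
found in the literature. Say that $A$ \emph{splits} $B$, relative to an ideal $J$, if
$B\cap A$ and $B\setminus A$ are both in $J^+$.

\begin{thmb}
Let $\kappa$ be regular and uncountable, and let $J$ be a $\kappa$-complete ideal over $\kappa$
containing the bounded sets. If there are sets $A_\eta\s\kappa$ $(\eta<\kappa)$ such that every
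$B\in J^+$ is split by one of them, then $\ubd(J,\omega)$ holds.
\end{thmb}

The new ingredient is Lemma~\ref{key}, a pigeonhole argument about the familiar
first-difference function $\Delta$. The link between splitting families and weak compactness is
due to Suzuki \cite{Suz}, and the two-colour characterisation of ineffability is
\cite[Lemma~11.1]{IR1}. The device of Lemma~\ref{ladder} is a rudimentary form of the
projections of \cite[\S6]{IR1} and \cite[\S4]{IR2}.

For the first two clauses, we shorten the route using known ideas.
Clause~(1) is derived in \cite[Theorem~7.4]{IR1}, in a stronger form, from a pcf scale and a
colouring theorem of Shelah. As stated, it needs only Ulam's matrix \cite{Ulam} followed by the
step-down of \cite[Lemma~6.2(1)]{IR1}, and we give this argument in full.
Clause~(2) is derived in \cite[\S3]{IR1} by translating colourings into $C$-sequences and
invoking a theorem of Lambie-Hanson and Rinot \cite[Lemma~2.12]{LHR}, whose proof runs through
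diagonal reflection and canonical functions. We instead exhibit a normal filter closed under
the trace operation, in the manner of Baumgartner, Taylor and Wagon \cite{BTW}. Its dual is the
ideal $\sa_\kappa$ of \cite{IR1}, whose normality was recorded by Fernandes
\cite[Lemma~3.1]{Fer}. Defining the ideal by regressive functions makes the translation
unnecessary and normality immediate.

Apart from textbook facts about clubs and the equivalence of two standard definitions of weak
compactness, everything we use is proved below.

\subsection{Organization of this paper}
Section~\ref{secsucc} reduces the construction of a colouring to that of a family of functions,
and proves Clause~(1) of Theorem~A. Section~\ref{secmahlo} proves Clause~(2).
Section~\ref{secsplit} proves Theorem~B, which is applied in Sections \ref{secwc} and
\ref{secineff} to obtain Clauses (3) and (4).

\subsection{Notation and conventions}\label{notation}
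We write $J^+$ for the sets outside an ideal $J$, and $J^*$ for the dual filter.
The ideal $J^{\bd}[\kappa]$ consists of the bounded subsets of $\kappa$, and
$\mathcal J^\kappa_\kappa$ is the collection of $\kappa$-complete ideals over $\kappa$ that
extend it. Improper ideals are allowed. We regard $\ns_\kappa\restriction S$ as the ideal of
all $X\s\kappa$ for which $X\cap S$ is nonstationary. Regarding it as an ideal over $S$ gives
the same principle.

Let $\kappa$ be regular and uncountable. The set of infinite regular cardinals below $\kappa$
is $\reg(\kappa)$, and $\Tr(S)$ is the set of $\beta<\kappa$ of uncountable cofinality in which
$S\cap\beta$ is stationary. The iterates $\Tr^\alpha(S)$, for $\alpha<\kappa^+$, start from $S$
and apply $\Tr$ at successor steps. At a limit $\alpha<\kappa$ one takes the intersection of
the earlier iterates, and at a limit $\alpha\ge\kappa$ their diagonal intersection along a
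bijection between $\kappa$ and $\alpha$. As in \cite{IR1}, $\kappa$ is \emph{greatly Mahlo} if
all the sets $\Tr^\alpha(\reg(\kappa))$ are stationary.
A set $S\s\kappa$ is \emph{ineffable} if for any sets $Z_\beta\s\beta$ $(\beta\in S)$ there is
$Z\s\kappa$ such that $\{\beta\in S\mid Z_\beta=Z\cap\beta\}$ is stationary.

A cardinal $\kappa$ is \emph{weakly compact} if it is uncountable and every
$d:[\kappa]^2\rightarrow2$ has a homogeneous set of size $\kappa$. Equivalently, it is strongly
inaccessible and every tree of height $\kappa$ with levels of size less than $\kappa$ has a
cofinal branch \cite[Theorem~7.8]{Kan}. In particular, $\aleph_0$ does not count as weakly
compact.

\section{Successor cardinals}\label{secsucc}
In this section, $\kappa$ is regular and uncountable, and $J\in\mathcal J^\kappa_\kappa$.
For a function $f$ on $\kappa$ and $B\s\kappa$, collect the values that $f$ takes on a positive
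part of $B$:
$$\val(f,B):=\{\tau\mid B\cap f^{-1}\{\tau\}\in J^+\}.$$
Note that $g[\val(f,B)]\s\val(g\circ f,B)$. Working with these values lets us forget the
requirement $\beta>\eta$.

\begin{lemma}\label{rows}
Let $\theta<\kappa$ be an infinite cardinal, and let $f_\eta:\kappa\rightarrow\theta$ for
$\eta<\kappa$. If each $B\in J^+$ admits an $\eta$ with $|\val(f_\eta,B)|=\theta$, then
$\ubd(J,\theta)$ holds.
\end{lemma}
\begin{proof}
Put $c(\eta,\beta):=f_\eta(\beta)$ if $\beta\ge\theta$, and $c(\eta,\beta):=0$ otherwise. This
is upper-regressive. As positive sets are unbounded, every member of $\val(f_\eta,B)$ equals
$c(\eta,\beta)$ for some $\beta\in B$ above $\eta$ and $\theta$.
\end{proof}

Clause~(1) of Theorem~A is a special case of the following.

\begin{thm}
If $\kappa=\lambda^+$, then $\ubd(J,\lambda)$ holds.
\end{thm}
\begin{proof}
Fix $f_i:\kappa\rightarrow\kappa$ $(i<\lambda)$ such that
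$\{f_i(\beta)\mid i<\lambda\}=\beta$ for every nonzero $\beta<\kappa$. For each
$\alpha<\kappa$, fix $g_\alpha:\kappa\rightarrow\lambda$ that is injective on $\alpha$. We
apply Lemma~\ref{rows} to the functions $g_\alpha\circ f_i$.

Let $B\in J^+$. For each $\tau<\kappa$, the $\lambda$ many sets $f_i^{-1}\{\tau\}$ cover
$B\setminus(\tau+1)$, so $\tau\in\val(f_i,B)$ for some $i$. Hence there is an $i$ with
$|\val(f_i,B)|=\kappa$. Pick $\alpha<\kappa$ with $|\val(f_i,B)\cap\alpha|=\lambda$. Then
$|\val(g_\alpha\circ f_i,B)|=\lambda$.
\end{proof}

\section{Greatly Mahlo cardinals}\label{secmahlo}
In this section, $\kappa$ is regular and uncountable. A function $f:\kappa\rightarrow\kappa$ is
\emph{regressive} if $f(\beta)<\beta$ for all $\beta>0$. Whenever we define such a function,
unspecified values are $0$.

\begin{defn}
For a family $\mathcal F$ of regressive functions, call $B\s\kappa$ \emph{$\mathcal F$-tame} if
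$f[B]$ is bounded in $\kappa$ for every $f\in\mathcal F$. Put $X\s\kappa$ into $I$ iff there is
a family $\mathcal F$ of at most $\kappa$ regressive functions such that all $\mathcal F$-tame
subsets of $X$ are bounded.
\end{defn}

\begin{lemma}\label{ideal}\leavevmode
\begin{enumerate}[(1)]
\item $I\in\mathcal J^\kappa_\kappa$, and $I$ is closed under diagonal unions;
\item $\reg(\kappa)\in I^*$;
\item $\Tr(S)\in I^*$ for every stationary $S\s\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly, $I$ contains the bounded sets and is closed under subsets. For a union of fewer
than $\kappa$ members of $I$, take the union of their witnessing families. For
$X=\{\beta\mid \exists i<\beta\,(\beta\in X_i)\}$ with each $X_i\in I$, take the union of the
witnessing families and add the function $h(\beta):=\min\{i\mid\beta\in X_i\}$
$(\beta\in X)$. If $B\s X$ is tame, then $h[B]\s\epsilon$ for some $\epsilon<\kappa$, so $B$ is
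the union of the bounded sets $B\cap X_i$ $(i<\epsilon)$, and is bounded.

(2) It suffices to show that $X:=\{\beta<\kappa\mid\cf(\beta)<\beta\}$ is in $I$. For
$\beta\in X$, let $h(\beta):=\cf(\beta)$ and let $\langle f_i(\beta)\mid i<\cf(\beta)\rangle$
be cofinal in $\beta$. Suppose that $B\s X$ is tame for $h$ and the $f_i$'s. Pick
$\epsilon<\kappa$ with $h[B]\s\epsilon$, and then $\delta<\kappa$ with
$\bigcup_{i<\epsilon}f_i[B]\s\delta$. Every $\beta\in B$ is at most $\delta$.

(3) By (1) and (2), it suffices to show that the set $X$ of uncountable
$\beta\in\reg(\kappa)\setminus\Tr(S)$ is in $I$. For $\beta\in X$, choose a club
$C_\beta\s\beta$ disjoint from $S$, and let $f_\eta(\beta):=\min(C_\beta\setminus\eta)$ for
$\eta<\beta$. Suppose that $B\s X$ is tame for the $f_\eta$'s. As $S$ is stationary, it
contains a nonzero limit ordinal $\delta$ such that $f_\eta[B]\s\delta$ for all $\eta<\delta$.
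If some $\beta\in B$ were above $\delta$, then $\eta\le f_\eta(\beta)<\delta$ for all
$\eta<\delta$, and the closure of $C_\beta$ would give $\delta\in C_\beta\cap S$. So
$B\s\delta+1$.
\end{proof}

\begin{thm}
If $\ubd(J^{\bd}[\kappa],\kappa)$ fails, then $\kappa$ is greatly Mahlo.
\end{thm}
\begin{proof}
If a family $\{f_\eta\mid\eta<\kappa\}$ witnessed $\kappa\in I$, then for every unbounded $B$
some $f_\eta[B]$ would be unbounded, and hence so would $f_\eta[B\setminus(\eta+1)]$. Thus
$c(\eta,\beta):=f_\eta(\beta)$ would witness $\ubd(J^{\bd}[\kappa],\kappa)$. So $I^*$ is a
proper filter.

Every club $E$ includes $\Tr(E)$, and is therefore in $I^*$. It follows that all members of
$I^*$ are stationary. By Lemma~\ref{ideal}, $I^*$ contains $\reg(\kappa)$ and is closed under
$\Tr$, intersections of fewer than $\kappa$ sets, and diagonal intersections. By induction, it
contains $\Tr^\alpha(\reg(\kappa))$ for every $\alpha<\kappa^+$.
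\end{proof}

\section{From two pieces to infinitely many}\label{secsplit}
In this section we prove Theorem~B. We first obtain infinitely many values in $\kappa$, and
then move them into $\omega$.

Let $\kappa$, $J$ and $\langle A_\eta\mid\eta<\kappa\rangle$ be as in the theorem. For
$\beta<\kappa$, define $x_\beta:\kappa\rightarrow2$ by letting $x_\beta(\eta)=1$ iff
$\beta\in A_\eta$. For $\gamma,\beta<\kappa$, let $\Delta_\gamma(\beta)$ be the least $\eta$
with $x_\gamma(\eta)\neq x_\beta(\eta)$, or $0$ if there is none.

\begin{lemma}\label{key}
For every $B\in J^+$, there is $\gamma\in B$ such that $\val(\Delta_\gamma,B)$ is infinite.
\end{lemma}
\begin{proof}
For $\gamma\in B$, let $F_\gamma$ be the set of $\eta<\kappa$ such that
$$\{\beta\in B\mid x_\beta\restriction\eta=x_\gamma\restriction\eta\ \&\
x_\beta(\eta)\neq x_\gamma(\eta)\}\in J^+.$$
Then $F_\gamma\s\val(\Delta_\gamma,B)$, and $F_\gamma\cap\eta$ depends only on
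$x_\gamma\restriction\eta$.

Towards a contradiction, suppose that every $F_\gamma$ is finite. Let
$p_\gamma\in{}^{<\omega}2$ list the bits $x_\gamma(\eta)$, $\eta\in F_\gamma$, in increasing
order of $\eta$. There are only countably many such strings, so $\gamma\mapsto p_\gamma$ is
constant on some positive $B'\s B$.

Let $\eta$ be least such that $A_\eta$ splits $B'$. For each $\xi<\eta$, one of $B'\cap A_\xi$
and $B'\setminus A_\xi$ is in $J$. Remove all of these small sets from $B'$. By
$\kappa$-completeness, the remainder $B''$ is still split by $A_\eta$, and
$\beta\mapsto x_\beta\restriction\eta$ is constant on it.

Pick $\gamma\in B''\cap A_\eta$ and $\delta\in B''\setminus A_\eta$. The positive set
$B''\setminus A_\eta$ shows that $\eta\in F_\gamma$, and the positive set $B''\cap A_\eta$
shows that $\eta\in F_\delta$. Moreover $F_\gamma\cap\eta=F_\delta\cap\eta$. If $n$ is the size
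of this common set, then
$$p_\gamma(n)=x_\gamma(\eta)=1\quad\text{and}\quad p_\delta(n)=x_\delta(\eta)=0,$$
contradicting $p_\gamma=p_\delta$.
\end{proof}

\begin{lemma}\label{ladder}
For every regular uncountable $\mu$, there are functions $g_\alpha:\mu\rightarrow\omega$
$(\alpha<\mu)$ such that each infinite $X\s\mu$ has infinite image under one of them.
\end{lemma}
\begin{proof}
For $\alpha<\mu$ of cofinality $\omega$, fix a cofinal $L_\alpha\s\alpha$ of order-type
$\omega$, and let $g_\alpha(\xi):=|L_\alpha\cap\xi|$ for $\xi<\alpha$. Set all other values to
$0$. If $\alpha$ is the supremum of the first $\omega$ elements of $X$, then $g_\alpha[X]$ is
infinite.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Take the functions $g_\alpha$ of Lemma~\ref{ladder} for $\mu:=\kappa$. Given $B\in J^+$,
Lemma~\ref{key} provides $\gamma$ with $\val(\Delta_\gamma,B)$ infinite, and then
$\val(g_\alpha\circ\Delta_\gamma,B)$ is infinite for some $\alpha$. So Lemma~\ref{rows} applies
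to the functions $g_\alpha\circ\Delta_\gamma$ $(\alpha,\gamma<\kappa)$.
\end{proof}

\section{Weakly compact cardinals}\label{secwc}
In this section, $\kappa$ is an arbitrary infinite cardinal. Here and in the next section, the
argument from the large cardinal property is the standard one; compare
\cite[Fact~2.17 and Proposition~2.18]{IR1}.

\begin{thm}
$\kappa$ is weakly compact iff $\ubd(J^{\bd}[\kappa],\omega)$ fails.
\end{thm}
\begin{proof}
Suppose that $\kappa$ is weakly compact, and let $c:[\kappa]^2\rightarrow\omega$. The tree
$\{c(\cdot,\beta)\restriction\alpha\mid\alpha\le\beta<\kappa\}$ has height $\kappa$ and levels
of size less than $\kappa$, so it has a branch $f:\kappa\rightarrow\omega$. By recursion on
$\xi<\kappa$, let $\alpha_\xi:=\sup_{\zeta<\xi}(\beta_\zeta+1)$ and choose
$\beta_\xi\ge\alpha_\xi$ with
$c(\cdot,\beta_\xi)\restriction\alpha_\xi=f\restriction\alpha_\xi$. For any $\eta$, every
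$\beta_\xi>\eta$ other than the least one satisfies $\eta<\alpha_\xi$, and hence
$c(\eta,\beta_\xi)=f(\eta)$. So each $c(\eta,\cdot)$ takes at most two values on the unbounded
set $\{\beta_\xi\mid\xi<\kappa\}$, and $c$ is not a witness.

Now suppose that $\kappa$ is not weakly compact, and write $\mu:=\cf(\kappa)$. Fix a cofinal
$X\s\kappa\setminus\{0\}$ of order-type $\mu$, and let $\pi(\beta):=\otp(X\cap\beta)$. Then
$\pi$ maps unbounded subsets of $\kappa$ to unbounded subsets of $\mu$.

$\br$ If $\mu=\omega$, then $c(\eta,\beta):=\pi(\beta)$ is a witness. It is upper-regressive
because $0\notin X$.

$\br$ If $\omega<\mu<\kappa$, take the functions of Lemma~\ref{ladder}. Let
$c(\eta,\beta):=g_\eta(\pi(\beta))$ when $\eta<\mu\le\beta$, and $c(\eta,\beta):=0$ otherwise.
For unbounded $B$, the set $\pi[B\setminus\mu]$ is infinite, so it has infinite image under
some $g_\eta$. Thus $c$ is a witness.

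$\br$ If $\omega<\mu=\kappa$, fix $d:[\kappa]^2\rightarrow2$ with no homogeneous set of size
$\kappa$, and let $A_\eta:=\{\beta>\eta\mid d(\eta,\beta)=1\}$. By Theorem~B, it suffices to
check that these sets split every unbounded $B$. If none of them splits $B$, then each
$d(\eta,\cdot)$ is constant on a tail of $B$, with value $i_\eta$, say. Recursively choose an
increasing $\kappa$-sequence from $B$ such that each term lies in the tails associated with all
earlier terms. Then $\kappa$ many of its terms $\eta$ share the same $i_\eta$, and these form a
homogeneous set for $d$. This is a contradiction.
\end{proof}

\section{Ineffable cardinals}\label{secineff}
In this section, $\kappa$ is regular and uncountable, and $S\s\kappa$.

\begin{thm}
$S$ is ineffable iff $\ubd(\ns_\kappa\restriction S,\omega)$ fails.
\end{thm}
\begin{proof}
Suppose that $S$ is ineffable, and let $c:[\kappa]^2\rightarrow\omega$. For $\beta\in S$, put
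$Z_\beta:=\{\omega\cdot\eta+c(\eta,\beta)\mid\eta<\beta\}\cap\beta$. There is $Z\s\kappa$ for
which
$$B:=\{\beta\in S\mid Z_\beta=Z\cap\beta\ \&\ \omega\cdot\beta=\beta\}$$
is stationary. For $\beta\in B$ and $\eta<\beta$, the colour $c(\eta,\beta)$ is the unique
$n<\omega$ with $\omega\cdot\eta+n\in Z$. So each $c(\eta,\cdot)$ takes just one value on $B$,
and $c$ is not a witness.

Conversely, let $\langle Z_\beta\mid\beta\in S\rangle$ demonstrate that $S$ is not ineffable,
and put $A_\eta:=\{\beta\in S\mid\eta\in Z_\beta\}$. By Theorem~B, it suffices to check that
these sets split every stationary $B\s S$. Suppose that none of them splits $B$, and let
$Z:=\{\eta<\kappa\mid B\cap A_\eta\text{ is stationary}\}$. For each $\eta$ there is then a
club $E_\eta$ such that, for all $\beta\in B\cap E_\eta$, $\eta\in Z_\beta$ iff $\eta\in Z$.
Hence $Z_\beta=Z\cap\beta$ for every $\beta$ in the stationary set
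$B\cap\bigtriangleup_{\eta<\kappa}E_\eta$, contrary to the choice of the sequence.
\end{proof}

This completes the proof of Theorem~A.

\end{document}
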